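# A Dichotomy for the Square Root Phenomenon on $H$-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In MinCSP$(\Gamma)$ we are given constraints from a fixed language $\Gamma$, and must delete at most $k$ of them so that the rest can be satisfied. We determine when this takes time exponential in roughly $\sqrt k$ on instances whose constraint graph excludes a fixed minor $H$.

- If a Boolean language is 0-valid, 1-valid, Horn, dual Horn or bijunctive, then the problem can be solved in time $2^{O(\sqrt k\log^8 n)}$.
- For every other Boolean language, the unrestricted nearest codeword problem reduces to minor-free instances with parameter $O(k)$. The Satisfiability Hypothesis then rules out any exponent $k^{1-\varepsilon}$.
- The same dichotomy holds, over every finite domain, for languages that contain Unique Label Cover. There the tractable languages are those invariant under the dual discriminator.

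The main case is that of Horn clauses. It rests on a new decomposition theorem. A Horn formula has a laminar family of variable sets, of logarithmic depth, with the following property. Whichever $k$ clauses are deleted, all but $O(k\log n)$ connected components of the least model belong to the family.

## 1 Introduction

Many hard problems with solution size $k$ can be solved in time exponential in about $\sqrt k$ on planar and $H$-minor-free graphs. This is known as the *square root phenomenon*. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue [2] asked whether it extends to cut and cycle hitting problems. They proved that it does for Edge Bipartization, Multiway Cut, Group Feedback Edge Set and several others. That work and its successors give sufficient conditions, but do not say where the phenomenon ends.

The edge-deletion problems just named are special cases of MinCSP, which asks for an assignment that violates at most $k$ constraints. The *constraint graph* of an instance joins two variables when they occur in a common constraint. An instance is *$H$-minor-free* if this graph is. We study the following question.

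> For which constraint languages does excluding a minor bring the exponent down to $\sqrt k$?

### 1.1 Previous work on constraint deletion and minor-free graphs

Contraction decompositions give $n^{O(\sqrt k)}$-time algorithms for *permutation constraints*, where the value at one end of an edge determines the value at the other. This was shown by Marx, Misra, Neuen and Tale [13] for planar graphs. It was extended to $H$-minor-free graphs in [3], which proves the general decomposition theorem left open in [2]. Recent frameworks also treat small patterns [15] and deletion to classes of bounded treewidth [12].

On general instances, Schaefer [19] classified Boolean satisfiability, and Kim, Kratsch, Pilipczuk and Wahlström [11] determined which Boolean MinCSPs are fixed-parameter tractable. Some bijunctive languages are W[1]-hard [11]. Deletion of Horn clauses is not fixed-parameter tractable unless FPT = W[P], as shown by Bonnet, Egri, Lin and Marx [5]. We know of no published $n^{o(k)}$-time algorithm for Horn deletion, even on planar instances.

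The Exponential Time Hypothesis was refuted in 2026. We therefore use the *Satisfiability Hypothesis* (SH) of Stearns and Hunt [21], which is consistent with the new algorithms. It is equivalent to the statement that, for every $\varepsilon>0$, 3-SAT formulas of size $s$ cannot be decided in time $2^{O(s^{1-\varepsilon})}$; see [16].

### 1.2 Our results

Throughout, $n$ is the size of the input and $k\ge1$. In **Decoding**, a form of the nearest codeword problem, we are given a linear system over $\mathbb F_2$, a set $Y$ of its variables and an integer $k$. We must decide whether some solution has at most $k$ ones in $Y$.

**Theorem 1.** *Let $\Gamma$ be a finite Boolean language.*

*(a) If $\Gamma$ is 0-valid, 1-valid, Horn, dual Horn or bijunctive, then for every $H$, MinCSP$(\Gamma)$ can be solved on $H$-minor-free instances in deterministic time $2^{O(\sqrt k\log^8n)}$.*

*(b) Otherwise there are constants $h,c$ such that Decoding with parameter $k$ reduces in polynomial time to $K_h$-minor-free instances of MinCSP$(\Gamma)$ with parameter $ck$. Under SH, these instances cannot be solved in time $2^{k^{1-\varepsilon}(\log n)^{O(1)}}$ for any $\varepsilon>0$.*

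Thus, among the nontrivial tractable classes of Schaefer, linear equations are the only exception.

The *dual discriminator* is the operation $d(x,y,z)$ that returns $y$ if $y=z$, and $x$ otherwise. It preserves the 0/1/all constraints of Cooper, Cohen and Jeavons [6]. These include unary constraints, permutations and the clauses $(x=a)\vee(y=b)$.

**Theorem 2.** *Let $\Gamma$ be a finite language over a finite domain $D$ that contains all nonempty unary relations and the graphs of all permutations of $D$. If $\Gamma$ is invariant under $d$, then for every $H$, MinCSP$(\Gamma)$ can be solved on $H$-minor-free instances in time $n^{O(\sqrt k\log^2n)}$. Otherwise the conclusion of Theorem 1(b) holds.*

The second algorithm allows the domain to be part of the input. So it covers the three edge-deletion problems named above, with an extra factor $\log^2 n$ in the exponent compared with [2].

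The power $1/2$ of $k$ is optimal for these classes under SH. Indeed, Planar Vertex Cover is a special case of MinCSP$(\{\neg x\vee\neg y,\ x\})$, which is Horn and bijunctive, and the lower bound for it is in [16]. Our running times are not of the fixed-parameter form $f(k)n^{O(1)}$, and we do not treat deletion of variables.

### 1.3 Methods: predicting the least model

Contraction works for permutation constraints because a connected set without deleted constraints has few possible assignments. This fails already for implications.

We instead guess a balanced separator together with its values. The separator is a union of about $\sqrt k$ connected *pieces*, each described by polylogarithmically many bits. Guessing separators made of shortest paths goes back to the Voronoi method of Marx and Pilipczuk [14].

For Horn formulas there is an obstacle. The true variables of a solution may form arbitrarily many components, and a separator may have to cross many of them. We show that almost all these components can be predicted in advance.

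Take a smallest set $T$ of variables whose blocking leaves only small true components. Suppose that blocking another set $S$ leaves more than $2|S|+1$ components that meet $T$. Then we can exchange part of $T$ for $S$ and make $T$ smaller. So few components meet $T$, and we recurse on the rest. Finding the exchange is itself a Horn deletion problem. We break this circularity by adding the variables one at a time.

The few unpredicted components may be large and of unknown shape. We first find predictable paths from every vertex to them. We then use $O(k\log n)$ of these paths and components to cut the graph into regions with small boundary. The false variables of such a region can be recomputed from its boundary, which supplies the remaining pieces.

**Organization.** Section 3 gives the algorithm, assuming the main technical statement, Lemma 7. Section 4 proves that lemma. Section 5 derives Theorems 1 and 2, and Section 6 lists open problems.

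## 2 Preliminaries

**Basic notation.** A *component* of a vertex set is the vertex set of a connected component of the subgraph it induces. Logarithms are binary. Constants in $O(\cdot)$ may depend on $H$. The variables of a constraint form a clique, so in an $H$-minor-free instance there are $O(1)$ of them.

**Languages.** Relations in a language are nonempty. Constraints may be repeated and may repeat variables. A *polymorphism* of $\Gamma$ is an operation that, applied coordinatewise, preserves every relation of $\Gamma$. A Boolean language is 0-valid, 1-valid, Horn, dual Horn or bijunctive if it has the polymorphism $0$, $1$, $\wedge$, $\vee$ or majority, respectively. A Horn relation is a conjunction of clauses with at most one positive literal.

**Paths.** Whenever we speak of shortest paths, the $i$-th edge has length $2^i$. A shortest path is then determined by its ends, and the shortest paths to a fixed set form a forest. Distances in Lemmas 4 and 11 count edges as usual.

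A rooted forest on at most $n$ vertices can be partitioned into vertical *heavy paths* so that each path to a root meets at most $\log n+1$ of them [20].

**Cores.** Grohe [10] proved the following form of the graph minor structure theorem. For every $H$ there are a constant $\mu$ and a minor-closed class $\mathcal A$ that excludes an apex graph, with this property. Every $H$-minor-free graph has a tree decomposition in which each torso belongs to $\mathcal A$ after the deletion of at most $\mu$ vertices. The decomposition and the deleted sets can be found in polynomial time.

For $W\subseteq V(G)$, let $G\langle W\rangle$ be obtained from $G[W]$ by making the neighborhood of each component of $G-W$ a clique. Call $W$ an *$N$-core* if $G\langle W\rangle\in\mathcal A$ and every component of $G-W$ has at most $N$ vertices.

**Lemma 3.** *Given an $H$-minor-free graph $G$ on $m$ vertices, we can find in polynomial time a set $A$ of at most $\mu$ vertices such that every induced subgraph of $G-A$ has an $(m/2)$-core.*

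*Proof.* Choose a bag whose removal leaves components of size at most $m/2$. Let $A$ be the set deleted from its torso. The rest of the bag is an $(m/2)$-core of $G-A$. Passing to an induced subgraph only shrinks the components and their neighborhoods. ∎

**Lemma 4.** *If every vertex of a graph in $\mathcal A$ is within distance $r\ge1$ of a set of $K$ vertices, then the graph has treewidth $O(r\sqrt K)$.*

*Proof.* We use a theorem of Fomin, Golovach and Thilikos [7]. There is a constant $c$ such that every connected graph in $\mathcal A$ of treewidth at least $ct$ contracts to a triangulated $t\times t$ grid with one corner joined to the whole boundary. Contraction does not increase distances. For $t\ge10r$, this grid has $\Omega(t^2/r^2)$ disjoint balls of radius $r$. Hence $t=O(r\sqrt K)$. ∎

## 3 The generic framework

### 3.1 Rule systems

A *rule system* $\Phi$ on a graph $G$ with vertex set $V$ is a set of rules $P\to v$, where $v\notin P$ and $P\cup\{v\}$ is a clique. We call $v$ the *head* and the elements of $P$ the *premises*. The set $P$ may be empty.

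For $U\subseteq V$, let $\operatorname{cl}(U)$ be the set of vertices that can be derived, starting from nothing, by rules with heads in $U$. Let $\Phi[U]$ consist of the rules contained in $U$.

A set $R$ is *grounded* if $\operatorname{cl}(R)=R$. Its *frontier* $\partial R$ consists of the vertices outside $R$ that are heads of rules with all premises in $R$. A *$k$-state* is a grounded set with $|\partial R|\le k$.

**Fact 5.**

*(a) The map $\operatorname{cl}$ is monotone and its values are grounded. The frontier of $\operatorname{cl}(V\setminus S)$ lies in $S$. A grounded set $R$ equals $\operatorname{cl}(V\setminus\partial R)$.*

*(b) Every component of a grounded set is grounded.*

*(c) If $X$ is a component of $\operatorname{cl}(U)$ and $X\subseteq U'\subseteq U$, then $X$ is a component of $\operatorname{cl}(U')$.*

*Proof.* Part (a) follows from the definitions. Part (b) holds because premises are adjacent to their head. For (c), use $X=\operatorname{cl}(X)\subseteq\operatorname{cl}(U')\subseteq\operatorname{cl}(U)$. ∎

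The algorithm must be able to measure the size of a few chosen components, so we use four labels. Fix a set $B\subseteq V$. A $k$-state $R$ and a set $J$ of at most $k+1$ vertices define a *canonical labeling*:

- the vertices of $\partial R$ get $*$, and all other vertices outside $R$ get $0$;
- a component of $R$ gets $2$ if it meets $J\cup B$, and gets $1$ otherwise.

A *score* maps labelings $V\to\{0,*,1,2\}$ to $\mathbb N^4$. It must be bounded by $n^{O(1)}$, and be given as a sum of nonnegative terms, each depending only on the labels of one clique.

**Theorem 6.** *Given a rule system on an $H$-minor-free graph, a set $B$, an integer $k$ and a score, we can compute in time $2^{O(\sqrt k\log^8n)}$ a list of labelings that attains the score of every canonical labeling.*

The listed labelings need not be canonical. We call this procedure SOLVE.

A *guide* for $\Phi$ is a laminar family $\mathcal H$ of connected grounded sets with two properties. Each vertex lies in at most $\log n+1$ members, and every $k$-state has only $O(k\log n)$ components that are not members.

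The following lemma is proved in Section 4.

**Lemma 7.** *Suppose that $G$ has at most $2N$ vertices and an $N$-core, and that a guide is given. In time $2^{O(\sqrt k\log^7n)}$ we can list pairs $(X,\xi)$, where $\xi$ is a labeling of $X\subseteq V$, such that:*

- *for each pair, every component of $G-X$ has at most $N$ vertices;*
- *every canonical labeling extends some listed $\xi$.*

### 3.2 Recursing on a labeled separator

Let $\xi$ label a set $X$, and let $U$ be a union of components of $G-X$. Define the *restricted instance* on $G[U]$ as follows.

- Keep each rule with head in $U$ whose premises in $X$ all have label 1 or 2, and drop those premises.
- Replace $B$ by $B\cap U$ together with the vertices of $U$ adjacent to a vertex of $X$ labeled 2.
- Keep the score terms that meet $U$, and substitute $\xi$ into them.

**Lemma 8.** *If a canonical labeling extends $\xi$, then its restriction to $U$ is canonical for the restricted instance.*

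*Proof.* Let it be defined by $R$ and $J$. A derivation of $R$ restricts to a derivation of $R\cap U$, whose frontier is $\partial R\cap U$. A component of $R\cap U$ has label 2 exactly when it meets $J\cup B$ or is adjacent to a vertex of $X$ labeled 2. So the restriction is defined by $R\cap U$ and $J\cap U$. ∎

Given the list of Lemma 7, we can therefore *evaluate* any score, that is, produce the output required by Theorem 6. For each $(X,\xi)$, call SOLVE on each component of $G-X$. Combine the answers one component at a time, keeping one labeling per score value. This calls SOLVE only on graphs with at most $N$ vertices.

### 3.3 Computing a guide

A *splitter* of $U\subseteq V$ with bound $N$ is a set $T\subseteq U$ such that:

1. every component of $\operatorname{cl}(U\setminus T)$ has at most $N$ vertices;
2. for every $S\subseteq U$ with $|S|\le k$, at most $2|S|+\mu+2$ components of $\operatorname{cl}(U\setminus S)$ meet $T$.

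The *hierarchy* of $(U,T)$ is defined recursively. It contains each component $C$ of $\operatorname{cl}(U\setminus T)$, together with the hierarchy of $(C,T_C)$, where $T_C$ is a splitter of $C$ with bound $|C|/2$.

**Lemma 9.** *If $T$ is a splitter of $V$, then the hierarchy $\mathcal H$ of $(V,T)$ is a guide.*

*Proof.* The members are connected and grounded. They form a laminar family with at most $\log n+1$ levels.

Let $R$ be a $k$-state, let $S=\partial R$, and let $X\notin\mathcal H$ be a component of $R$. Let $U$ be the smallest member containing $X$, or $U=V$ if there is none. Then:

- $X$ meets the splitter of $U$. Otherwise $X$, being grounded and connected, would lie in a member on the next level.
- $X$ is a component of $\operatorname{cl}(U\setminus S)$, by Fact 5(c).
- If $U$ is a member, then it meets $S$. Otherwise $U=\operatorname{cl}(U)\subseteq R$, which forces $X=U$.

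So the top splitter accounts for at most $2k+\mu+2$ such components. A member $U$ that meets $S$ accounts for at most $(\mu+4)|S\cap U|$. Members on one level are disjoint, so the total is $O(k\log n)$. ∎

**Lemma 10.** *There is a procedure SPLIT that computes a splitter of a set $U$ with bound $N=|U|/2$. Apart from its recursive calls, it takes time $2^{O(\sqrt k\log^7n)}$. It calls SPLIT and SOLVE only on sets of at most $N$ vertices.*

*Proof.* If $|U|\le1$, return $U$. Otherwise apply Lemma 3 to $G[U]$ to obtain $A$. Order $U\setminus A$ as $u_1,\dots,u_q$, and put $U_t=\{u_1,\dots,u_t\}$.

We construct splitters $T_t$ of $U_t$ with bound $N$ that satisfy condition 2 with the stronger bound $2|S|+1$. At the end we return $T_q\cup A$. This is a splitter of $U$. Indeed, a component of $\operatorname{cl}(U\setminus S)$ either meets $A$, or is a component of $\operatorname{cl}(U_q\setminus S)$ by Fact 5(c).

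Start with $T_0=\emptyset$. In step $t$, put $T=T_{t-1}\cup\{u_t\}$. It satisfies condition 1 for $U_t$. By Fact 5(c), it satisfies condition 2 with the bound $2|S|+2$. So it is a splitter.

Compute the hierarchy of $(U_t,T)$ by recursive calls to SPLIT. By Lemma 9, it is a guide for $\Phi[U_t]$. The graph $G[U_t]$ has an $N$-core. Hence Lemma 7, with $B=\emptyset$, lets us evaluate any score on $\Phi[U_t]$. We keep this guide fixed while we improve $T$.

Call a labeling of $U_t$ *improving* if it satisfies the following conditions.

- No rule of $\Phi[U_t]$ has all premises labeled 1 or 2 and its head labeled 0. No edge joins a label 1 to a label 2.
- The set $X$ of vertices labeled 2 has size at most $N$.
- The set $S'$ of vertices labeled $*$ satisfies $|S'|<|T\cap X|$.

Whether a labeling is improving depends only on four counts: the violations of the first condition, $|X|$, $|S'|$ and $|T\cap X|$. These counts form a score.

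*An improving labeling gives a smaller $T$.* Put $T'=(T\setminus X)\cup S'$, so that $|T'|<|T|$. By the first condition, all of $\operatorname{cl}(U_t\setminus T')$ is labeled 1 or 2, and each of its components has a single label. A component labeled 2 lies in $X$. A component labeled 1 avoids both $T'$ and $X$, hence avoids $T$, and so lies in a component of $\operatorname{cl}(U_t\setminus T)$. In both cases it has at most $N$ vertices. Thus $T'$ satisfies condition 1.

*If the stronger bound fails, some canonical labeling is improving.* Suppose that $|S|\le k$ and that at least $2|S|+2$ components of $R=\operatorname{cl}(U_t\setminus S)$ meet $T$. The $|S|+1$ smallest of these have total size at most $|U_t|/2\le N$. Let $J$ contain one vertex from each of them. The frontier of $R$ in $\Phi[U_t]$ lies in $S$. So $R$ and $J$ define a canonical labeling, and it is improving.

We evaluate the score, and replace $T$ by $T'$ whenever an improving labeling is listed. This happens at most $n$ times. When none is listed, the stronger bound holds, and we set $T_t=T$. ∎

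*Proof of Theorem 6.* Graphs with at most one vertex are trivial. For a graph on $m\ge2$ vertices, find $A$ by Lemma 3 and try all labelings of $A$. For each, form the restricted instance on $G-A$. Compute a guide for it with SPLIT and Lemma 9. Then apply Lemma 7 with $N=m/2$, and evaluate the score. Correctness follows from Lemma 8 and induction.

A call to SOLVE on $m$ vertices calls SPLIT on at most $m$ vertices and SOLVE on at most $m/2$. A call to SPLIT makes only calls of at most half its size. So the recursion has depth $O(\log n)$. The local work and the number of calls at each node are both $2^{O(\sqrt k\log^7n)}$. ∎

## 4 Proof of Lemma 7

### 4.1 Partitions into connected sets

Part (b) of the next lemma is a protrusion decomposition in the spirit of [4]. Its proof follows the recursive division of Frederickson [8].

**Lemma 11.** *Let $G$ have at most $2N$ vertices and an $N$-core $W$. Let $\mathcal P$ partition $V(G)$ into connected parts, $K$ of which are called centers. Suppose that in the contracted graph $\hat G=G/\mathcal P$ every part is within distance $r\ge1$ of a center.*

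*(a) There are $O(r\sqrt K)$ parts, all meeting $W$, whose removal leaves no component with more than $N$ vertices.*

*(b) There is a set $\mathcal Q$ of $O(K)$ parts such that each component of $G-\bigcup\mathcal Q$ is adjacent to $O(r^2\log^2n)$ parts of $\mathcal Q$. Moreover, each such component that contains a center is disjoint from $W$.*

*Proof.* Let $\hat W$ be the set of parts that meet $W$, and let $F=\hat G\langle\hat W\rangle$. Call the components of $\hat G-\hat W$ *attachments*.

For $P\in\hat W$, the set $P\cap W$ is connected in $G\langle W\rangle$. If $P$ and $P'$ are adjacent in $F$, then a path of $G$ with no inner vertex in $W$ joins $P\cap W$ to $P'\cap W$. So $F$ is a minor of $G\langle W\rangle$, and $F\in\mathcal A$. In particular, each attachment has $O(1)$ neighbors, because they form a clique of $F$.

Let $\mathcal K$ consist of the centers in $\hat W$ and the neighbors of all attachments that contain a center. Then $|\mathcal K|=O(K)$. Every vertex of $F$ is within distance $r$ of $\mathcal K$ in $F$, as we see by following its path to a center and skipping the attachments.

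(a) By Lemma 4, $F$ has a tree decomposition of width $O(r\sqrt K)$. For each attachment, add a leaf whose bag is the attachment together with its neighbors. This gives a tree decomposition of $\hat G$.

Some bag has the property that deleting its parts from $G$ leaves components with at most $|V(G)|/2\le N$ vertices. If it is an old bag, we are done. Otherwise delete only the neighbors of its attachment. The attachment itself lies in a component of $G-W$, so it has at most $N$ vertices.

(b) We maintain *regions* $(I,\mathcal T)$ with $\mathcal T\subseteq I\subseteq V(F)$, starting from $(V(F),\mathcal K)$. The elements of $\mathcal T$ are the *terminals* of the region. We keep two invariants:

- $\mathcal K\cap I\subseteq\mathcal T$;
- a vertex of $I\setminus\mathcal T$ lies in no other region and has all its neighbors in $I$.

Every vertex of $F[I]$ is then within distance $r$ of $\mathcal T$. Put $b=|\mathcal T|$. By Lemma 4, $F[I]$ has a separation $(I_1,I_2)$ of order $s=O(r\sqrt b)$ with $|\mathcal T\setminus I_i|\le2b/3$ for both $i$.

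Choose $p=O(r^2\log^2n)$ so that $s\le b/(12\log n)$ whenever $b>p$. If $b>p$, replace the region by the two regions
$$\bigl(I_i,\ (\mathcal T\cap I_i)\cup(I_1\cap I_2)\bigr),\qquad i=1,2.$$
The invariants are preserved. Each new region has at most $3b/4$ terminals, and together they have at most $(1+1/\log n)\,b$.

The process therefore has depth $O(\log n)$ and ends with $O(K)$ terminals in total. Let $\mathcal Q$ be the set of these terminals. Each component of $F-\mathcal Q$ lies in one final region and has at most $p$ neighbors.

A component of $\hat G-\mathcal Q$ that avoids $\hat W$ is an attachment, and has $O(1)$ neighbors. Consider one that meets $\hat W$. Its vertices in $\hat W$ are connected in $F-\mathcal Q$, and each of its neighbors is adjacent in $F$ to one of them. So it has at most $p$ neighbors. It contains no center, because $\mathcal K\subseteq\mathcal Q$. ∎

### 4.2 The pieces

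Vertices outside $\operatorname{cl}(V)$ have label 0 in every canonical labeling. We put them in every listed set $X$. At most one component of $\operatorname{cl}(V)$ has more than $N$ vertices, and if there is none we are done.

Otherwise we pass to that component. It inherits a core and a guide, and canonical labelings restrict to canonical labelings. So assume from now on that $G$ is connected and $\operatorname{cl}(V)=V$. Add $V$ to the guide $\mathcal H$.

For $C\in\mathcal H$ and $v\in C$, define a predicted label $\pi_C(v)$. If no member properly contained in $C$ contains $v$, it is 0. Otherwise take the largest such member. The prediction is 2 if this member meets $B$, and 1 if it does not.

A *piece* is a labeled set of one of the following kinds. Here $p=O(\log^4n)$ is the bound of Lemma 11(b) for $r=O(\log n)$.

1. A single vertex labeled $*$.
2. A shortest path in $G[C]$, for some $C\in\mathcal H$, labeled by $\pi_C$.
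3. A shortest path in $G$, or the whole of $V$, with the constant label 1 or 2.
4. A component of $Z_Q=V\setminus(Q\cup\operatorname{cl}(V\setminus Q))$, labeled 0. Here $Q$ is the set of vertices labeled 0 or $*$ in a collection of at most $p$ pieces of kinds 1 and 2.

There are $n^{O(\log^4n)}$ pieces. We list every consistently labeled union of $O(\sqrt k\log^{3/2}n)$ pieces whose removal leaves components of size at most $N$. This takes time $2^{O(\sqrt k\log^7n)}$.

Let $\lambda$ be a canonical labeling, defined by $R$ and $J$, and put $S=\partial R$. It remains to show that $\lambda$ extends a listed union. If $S=\emptyset$, then $R=V$ and one piece of kind 3 suffices. So assume $S\ne\emptyset$.

### 4.3 Reaching the unpredicted components

Call a component of $R$ *special* if it is not in $\mathcal H$ or if it meets $J$. There are $O(k\log n)$ special components. Let $Y$ be the union of $S$ and the special components. For $v\notin Y$, let $C(v)$ be the smallest member of $\mathcal H$ that contains $v$ and meets $S$.

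**Claim 1.** *For $v\notin Y$ we have $\lambda(v)=\pi_{C(v)}(v)$.*

*Proof.* A member that contains $v$ and is properly contained in $C(v)$ avoids $S$. Being grounded, it lies in $R$. Hence, if $v\notin R$, there is no such member and both labels are 0.

If $v\in R$, its component is not special. So it is a member of $\mathcal H$ that avoids $S$ and $J$. By laminarity it is properly contained in $C(v)$. It is the largest such member, since all of them are connected subsets of $R$. Its label is therefore the predicted one. ∎

For each member $C$ that meets $S$, fix a vertex $s(C)\in S\cap C$. For $v\notin Y$, let the parent of $v$ be the next vertex on the shortest path from $v$ to $s(C(v))$ in $G[C(v)]$.

As we follow parents outside $Y$, the set $C(\cdot)$ can only shrink. While it stays the same, the distance to $s(C(\cdot))$ decreases. So we obtain a forest on $V\setminus Y$ whose roots are adjacent to $Y$.

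Cut this forest into heavy paths, and cut these again wherever $C(\cdot)$ changes. By Claim 1, each resulting path, labeled by $\lambda$, is a piece of kind 2. A path to a root meets $O(\log n)$ of them.

These paths, the special components and the single vertices of $S$ partition $V$ into connected parts. Take the last two types as centers. Then $K=O(k\log n)$ and $r=O(\log n)$. Let $\mathcal Q$ be given by Lemma 11(b). Every part in $\mathcal Q$ is a special component or a piece of kind 1 or 2.

### 4.4 Recovering the false vertices

**Claim 2.** *Let $U$ be a component of $G-\bigcup\mathcal Q$ that contains no center. Every component of $U\setminus R$, labeled by $\lambda$, is a piece of kind 4. It is adjacent to a part of $\mathcal Q$ that is not a special component.*

*Proof.* Let $Q$ be the set of vertices outside $R$ in the parts of $\mathcal Q$ adjacent to $U$. Special components contribute nothing to $Q$, so $Q$ has the form required in kind 4. Since $U$ avoids $S=\partial R$, the set $U\setminus R$ is labeled 0, and

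> (†) every rule with head in $U\setminus R$ has a premise in $(U\setminus R)\cup Q$.

Indeed, such a rule has a premise outside $R$, and that premise is adjacent to the head.

By (†), no vertex of $U\setminus R$ can be the first one derived in $\operatorname{cl}(V\setminus Q)$. So $U\setminus R\subseteq Z_Q$. On the other hand, $R=\operatorname{cl}(R)\subseteq\operatorname{cl}(V\setminus Q)$, so $Z_Q$ avoids $R$. Every neighbor of $U$ lies in $R\cup Q$, and hence outside $Z_Q$. Thus the components of $U\setminus R$ are components of $Z_Q$.

Finally, take such a component, and consider its first vertex in a derivation of $V=\operatorname{cl}(V)$. The rule that derives this vertex has no premise in the component. By (†), it has a premise in $Q$. ∎

We now form a second partition of $V$ into connected parts.

- Take the parts of $\mathcal Q$ that are not special components. They are centers of the new partition.
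- Take each component of $G-\bigcup\mathcal Q$ that contains an old center as one part. These are also new centers. They avoid $W$.
- Take the pieces given by Claim 2. Each is adjacent to a new center.
- The parts taken so far cover $V\setminus R$, which is nonempty. Join the remaining vertices to their union by shortest paths in $G$, and take the heavy paths of the resulting forest.

Each heavy path in the last step is a connected subset of $R$. So $\lambda$ is constant on it, and it is a piece of kind 3.

The new partition again has $K=O(k\log n)$ and $r=O(\log n)$. Every part that meets $W$, labeled by $\lambda$, is a piece. By Lemma 11(a), some $O(\sqrt k\log^{3/2}n)$ of these pieces leave only components of size at most $N$. Their union is on our list. This proves Lemma 7. ∎

## 5 Applications of the framework

### 5.1 Horn languages

**Theorem 12.** *MinCSP with Horn constraints can be solved on $H$-minor-free instances in time $2^{O(\sqrt k\log^8n)}$.*

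*Proof.* Write each constraint as a conjunction of Horn clauses on its variables. Let the rules be the clauses that have a positive literal. Read the labels 1 and 2 as true and the other labels as false. Let the score count violated constraints.

Suppose that an assignment $\sigma$ violates at most $k$ constraints. Let $R$ be the set derived by the rules of the constraints that $\sigma$ satisfies. Every vertex of $R$ is true in $\sigma$. So the assignment with true set $R$ satisfies all these constraints, including their negative clauses.

The set $R$ is grounded, and its frontier consists of variables of the at most $k$ other constraints. So $R$ is an $O(k)$-state. Theorem 6, applied with parameter $O(k)$, lists a labeling that violates at most $k$ constraints. Conversely, any such labeling is a solution. ∎

### 5.2 The dual discriminator

We use the theorem of Baker and Pixley [1]. A tuple belongs to a relation invariant under a majority operation, such as $d$, if and only if its projections onto at most two coordinates belong to the corresponding projections of the relation.

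**Theorem 13.** *MinCSP with constraints invariant under $d$ can be solved on $H$-minor-free instances in time $n^{O(\sqrt k\log^2n)}$, even when the domain is part of the input.*

*Proof.* We either find an optimal assignment or report that the optimum exceeds $k$. Let $N$ be half the number of variables. Fixing variables preserves invariance under $d$. So, by Lemma 3, we may try all values on $A$ and assume that the graph $G$ has an $N$-core.

We use iterative compression [18]. Add the constraints one at a time, keeping an optimal assignment, and stop if its cost exceeds $k$. At each step we then know an assignment $\tau$ that violates at most $k+1$ constraints.

We will list $n^{O(\sqrt k\log n)}$ partial assignments, each leaving components of size at most $N$. If the optimum is at most $k$, some optimal assignment will extend one of them. Solving the components recursively gives the theorem.

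Let $\sigma$ be optimal and of cost at most $k$. Let $S$ be the set of variables of the constraints violated by $\sigma$ or by $\tau$. Then $|S|=O(k)$.

Form a digraph on the pairs (variable, value). For $u\neq v$, it has an arc from $(u,a)$ to $(v,b)$ if some constraint on $u$ and $v$ allows $u=a$ only together with $v=b$. Call the pairs $(v,\sigma(v))$ *true*. Then

> (‡) if $u\notin S$, every arc leaving the true pair at $u$ ends at a true pair.

Let $V_1$ consist of the variables outside $S$ whose true pair can reach a pair at a variable of $S$. By (‡), the shortest such paths consist of true pairs. They define a forest on $V_1$ whose roots are adjacent to $S$.

Let $L$ consist of the true pairs outside $S\cup V_1$ that receive an arc from a true pair in $S\cup V_1$. By (‡) and the definition of $V_1$, every pair reachable from $L$ is true and lies outside $S\cup V_1$. Let $V_2$ be the set of variables of these pairs. The shortest paths from $L$ define a forest on $V_2$ whose roots are adjacent to $S\cup V_1$.

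Put $F=S\cup V_1\cup V_2$. No arc goes from a true pair in $F$ to a true pair outside $F$. Let $\sigma'$ equal $\sigma$ on $F$ and $\tau$ elsewhere. We claim that $\sigma'$ is optimal.

A constraint with all variables in $S$ has the same status under $\sigma$ and $\sigma'$. Any other constraint is satisfied by both $\sigma$ and $\tau$. By the Baker–Pixley theorem, it suffices to check its projection onto variables $u\in F$ and $v\notin F$.

This projection contains $(\tau(u),\tau(v))$ and $(\sigma(u),\sigma(v))$. Since there is no arc between the two true pairs, it also contains $(\sigma(u),b)$ for some $b\ne\sigma(v)$. Applying $d$ to these three tuples, in this order, gives $(\sigma(u),\tau(v))$. This proves the claim.

At most one component of $G$ has more than $N$ vertices, and only it needs to be separated. If it avoids $S$, then $\sigma'=\tau$ on it, and we list this partial assignment.

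Otherwise join its vertices outside $F$ to $F$ by shortest paths in $G$. Partition the component into the single vertices of $S$, which are the centers, and the heavy paths of the three forests. Then $K=O(k)$ and $r=O(\log n)$.

Each part, with its values under $\sigma'$, is one of the following: a single pair, a shortest path of the digraph, or a shortest path of $G$ with the values of $\tau$. There are $n^{O(1)}$ such objects. By Lemma 11(a), it suffices to list the consistent unions of $O(\sqrt k\log n)$ of them that leave components of size at most $N$. ∎

### 5.3 The remaining languages

A relation is *definable* from $\Gamma$ if it is a projection of the solution set of a finite instance, called its *gadget*. Let $0$ and $1$ be two elements of the domain, and put
$$\mathrm{NEQ}=\{01,10\},\qquad \mathrm{EVEN}=\{x\in\{0,1\}^4: x_1+x_2+x_3+x_4\equiv0 \pmod 2\}.$$

By Geiger's theorem [9], a relation preserved by all polymorphisms of $\Gamma$ is definable from $\Gamma$ and equality. Neither NEQ nor EVEN forces two coordinates to be equal. So for these two relations, equalities can be removed by identifying variables.

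**Lemma 14.** *If NEQ and EVEN are definable from $\Gamma$, then the conclusion of Theorem 1(b) holds.*

*Proof.* Take an instance of Decoding, with $k\le|Y|$. Split the equations, using new variables, so that each has at most three variables. Draw the incidence graph so that no two edges with a common end cross.

Remove each crossing with the standard XOR crossover. Suppose that edges carrying $x$ and $y$ cross. Introduce new variables $x',y',w$ and the equations
$$x+y+w=0,\qquad y+w+x'=0,\qquad x+w+y'=0.$$
They force $x'=x$ and $y'=y$. They can be drawn around $w$ with $x,y,x',y'$ in this cyclic order. Continue the two edges from $x'$ and $y'$.

The incidence graph is now planar, and equations have degree at most three. So the graph that joins variables sharing an equation is planar too.

Add variables $z_0,z_1$ and the following *hard* gadgets:

- $\mathrm{NEQ}(z_0,z_1)$;
- $\mathrm{EVEN}(x_1,x_2,x_3,z_b)$ for each equation $x_1+x_2+x_3=b$, with $z_0$ in place of missing variables;
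- $\mathrm{EVEN}(y,y,z_0,z_0)$ for each $y\in Y$.

Their solutions are the solutions of the linear system with $(z_0,z_1)=(0,1)$, together with the complements of these solutions.

For each $y\in Y$, add one *soft* gadget $\mathrm{NEQ}(y,z_1)$. Let $c_b\ge1$ be the least number of constraints violated in this gadget when both arguments equal $b$. Put $c=\min(c_0,c_1)$, and repeat every constraint of a hard gadget $ck+1$ times.

An assignment of cost at most $ck$ satisfies the hard gadgets and has $y=z_1$ for at most $k$ variables $y\in Y$. It therefore gives a solution of Decoding. Conversely, a solution of Decoding or its complement extends to an assignment of cost at most $ck$.

A planar graph with two universal vertices has no $K_7$ minor. Each gadget has bounded size and is attached along a clique of that graph. So the instance is $K_h$-minor-free for a constant $h$.

Finally, Edge Bipartization is the case of Decoding with one equation $x_u+x_v+y_{uv}=1$ per edge and $Y=\{y_{uv}\}$. The standard reduction to Max-Cut turns a 3-SAT formula of size $s$ into such an instance with $k=O(s)$. Our reduction then produces an instance with $n=s^{O(1)}$. An algorithm with running time $2^{k^{1-\varepsilon}(\log n)^{O(1)}}$ would therefore contradict SH. ∎

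We need one consequence of Post's classification [17]. Suppose that a clone on $\{0,1\}$ contains none of $0$, $1$, $\wedge$, $\vee$ and majority. Then each of its operations is a sum modulo 2 of an odd number of variables and a constant. Such operations preserve NEQ and EVEN.

*Proof of Theorem 1.* If $\Gamma$ is 0-valid or 1-valid, a constant assignment satisfies everything. The Horn case is Theorem 12, and the dual Horn case follows by exchanging 0 and 1. On $\{0,1\}$ the dual discriminator is the majority operation, so Theorem 13 covers the bijunctive case. In every other case, the theorems of Post and Geiger show that Lemma 14 applies. ∎

*Proof of Theorem 2.* The algorithm is Theorem 13. Suppose that $d$ is not a polymorphism, so that $|D|\ge2$.

Every polymorphism returns one of its arguments and commutes with all permutations of $D$. So the restrictions of the polymorphisms to a pair $\{0,1\}\subseteq D$ form a clone, and this clone contains none of $0$, $1$, $\wedge$ and $\vee$.

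Suppose that some polymorphism $f$ restricts to the majority operation. By symmetry, it does so on every pair of elements. Also by symmetry, on triples of distinct elements it always returns the argument in the same position. After reordering its arguments, $f$ equals $d$, a contradiction.

Hence all polymorphisms preserve NEQ and EVEN, and Lemma 14 applies. ∎

## 6 Conclusion and future work

We classified the square root phenomenon for constraint deletion on minor-free constraint graphs. The classification covers all Boolean languages and all extensions of Unique Label Cover. In both settings, the only obstruction is the ability to express linear equations in three variables, which lets two signals cross at no cost.

Three questions remain.

1. Which languages admit the fixed-parameter bound $2^{\sqrt k\,(\log k)^{O(1)}}n^{O(1)}$?
2. What is the classification over arbitrary finite domains? A natural next case is that of constraints invariant under the minimum operation on three ordered values. Our proof does not cover it, because it uses the fact that a true variable cannot increase further.
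3. What happens if only the incidence graph excludes a minor? The answer must differ from Theorem 1. In that model, the single bijunctive constraint $(x=x')\wedge(y=y')$ already lets two signals cross.
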